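\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[paper=letterpaper,text={160mm,220mm},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\bs}{\mathbin{\natural}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}
\title[Obstructing smooth round handle sliceness]{Knots with $|\tau|\geq 2$ are not smoothly round handle slice}
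\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lidman, Miller, and Ray found a family of cables of torus knots which are not smoothly round handle slice. We prove that every smoothly round handle slice knot has $|\tau|\leq 1$. This excludes their examples, all nontrivial torus knots except the trefoils, and many topologically slice knots. If the slice disc induces the Seifert framing, then $\tau=0$, which excludes the trefoils too. On the other hand, there are non-slice knots in boundaries of homology balls which are smoothly round handle slice.
\end{abstract}

\maketitle

\section{Introduction}

Join a meridian of a knot $K\subseteq S^3$ to a longitude by attaching a round handle to $B^4$. This gives a $4$-manifold $R(K)$ whose boundary contains a copy $\gamma(K)$ of $K$, and $K$ is called \emph{round handle (RH) slice} if $\gamma(K)$ bounds an embedded disc in $R(K)$. Freedman and Krushkal~\cite{FK} introduced this condition, for links, as a test for the topological surgery and $s$-cobordism conjectures. (The preprint~\cite{Ope} announces, by other means, that these conjectures cannot both hold. We do not use it.)

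For knots, the answer depends on the category. Kim, Powell, and Teichner~\cite{KPT} proved that a locally flat disc always exists. Lidman, Miller, and Ray~\cite{LMR} proved that no smooth disc exists when $K$ is the $(-2,4m-1)$-cable of $T_{2,6m+1}$ with $m\geq1$. Their argument uses knots whose $+1$ and $-1$ surgeries both have nonzero $d$-invariant, so it does not reach, for instance, any torus knot. Our main result is a general obstruction, in terms of the invariants $\tau$ and $\nu$ of Ozsv\'ath and Szab\'o~\cite{OS03,OS11}. We write $-K$ for the reversed mirror image of $K$.

\begin{theorem}\label{thm:main}
If $K$ is smoothly RH-slice, then $\nu(K)\leq 1$ and $\nu(-K)\leq 1$. In particular, $|\tau(K)|\leq 1$.
\end{theorem}

The cables above have $\tau=4m$, as computed in~\cite{LMR}, so this contains \cite[Theorem~1.1]{LMR}. Known values of $\tau$ give many other examples.

\begin{corollary}\label{cor:examples}
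The following knots are not smoothly RH-slice:
\begin{enumerate}
\item nontrivial torus knots other than the two trefoils;
\item alternating knots whose signature has absolute value at least $4$;
\item quasipositive knots of smooth slice genus at least $2$;
\item knots $J\cs J$ with $\tau(J)\neq0$, among which are topologically slice knots.
\end{enumerate}
\end{corollary}

The locally flat discs of~\cite{KPT} come from cores of $0$-framed $2$-handles, so they induce the Seifert framing on $K$. For such discs we can also treat the case $|\tau|=1$.

\begin{theorem}\label{thm:framed}
Suppose that $\gamma(K)$ bounds a smooth disc in $R(K)$ which induces the framing $f$ on $K$. If $\tau(K)>0$ then $f\geq2$, and if $\tau(K)<0$ then $f\leq-2$. In particular, neither trefoil is smoothly RH-slice by a disc inducing the Seifert framing.
\end{theorem}

Lidman, Miller, and Ray ask whether a smoothly RH-slice knot can fail to be smoothly slice. We do not settle this for $B^4$, but the answer is yes for homology balls.

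\begin{theorem}\label{thm:ball}
For every knot $J\subseteq S^3$, there are a smooth integer homology ball $W$ and a knot $K\subseteq\partial W$ such that $K$ is smoothly RH-slice in $W$, and $0$-surgery on $K$ is $S^3_0(J)$. If $J$ is a trefoil, then $K$ is not even topologically slice in any integer homology ball.
\end{theorem}

To prove Theorem~\ref{thm:main}, we lift a slice disc to a cyclic cover of $R(K)$, which is built from several copies of the $0$-trace of $K$. Since the lifts are disjoint, each one must run homologically over a neighbouring copy. We then cap off one lift to get a sphere which violates an adjunction inequality. The Floer-theoretic input is the computation of the cobordism maps of knot traces by Hayden, Mark, and Piccirillo~\cite{HMP}. Lifting slice discs to covers is a standard technique in link concordance~\cite{CO}, and capping off a disc to apply an adjunction inequality follows Akbulut and Matveyev~\cite{AM}.

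\section{Definitions}

From now on, manifolds are smooth, compact and oriented, and discs and spheres are smoothly embedded. A disc bounded by a framed knot \emph{has framing $f$} if its normal framing differs from the given one by $f$ right-handed twists. Together with the core of an $r$-framed $2$-handle attached along the knot, such a disc forms a sphere of square $r-f$. Knots in homology spheres carry the Seifert framing. We write $X_n(K)$ for the trace of $n$-surgery on $K\subseteq S^3$.

\begin{definition}
Let $W$ be an integer homology ball and $K\subseteq\partial W$ a knot. Let $\lambda$ be a $0$-framed longitude of $K$, and let $\mu$ be a meridian so small that its meridian disc misses $\lambda$. Form $R_W(K)$ by attaching the round handle $S^1\times D^2\times[-1,1]$ to $W$ along $0$-framed tubular neighbourhoods of $\mu$ and $\lambda$. Write $\gamma(K)$ for the framed knot $K$, viewed in $\partial R_W(K)$. We call $K$ \emph{smoothly RH-slice in $W$} if $\gamma(K)$ bounds a disc in $R_W(K)$. When $W=B^4$ we omit it from the notation and terminology.
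\end{definition}

\begin{remark}\label{rem:mirror}
The round handle can match $\mu$ with either orientation of $\lambda$. We fix one convention, and all our arguments apply to both. Reversing the orientation of $R(K)$ mirrors $K$, switches the convention, and negates the framing of any disc. So in Theorems~\ref{thm:main} and~\ref{thm:framed} we are free to replace $K$ by $-K$.
\end{remark}

We use the following form of the handle descriptions in~\cite{KPT,LMR}. Let $X$ be the result of attaching a $0$-framed $2$-handle to $W$ along $K$. Let $C$ be the cocore, and let $b=\partial C$ be the belt circle, framed by $C$. In a Kirby diagram, $b$ is a $0$-framed meridian of the attaching circle. Let $\kappa\subseteq\partial X$ be a meridian of $b$, framed by its meridian disc.

\begin{lemma}\label{lem:model}
The manifold $R_W(K)$ is obtained from $X$ by attaching a $1$-handle with one foot on $\kappa$ and the other on $b$. The knot $\gamma(K)$ is the framed connected sum of $\kappa$ and $b$ over this $1$-handle.
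\end{lemma}

\begin{proof}
Choose a small half-ball $\beta\subseteq W$ which meets $\partial W$ in a neighbourhood of the meridian disc of $\mu$. Cut $R_W(K)$ along the $3$-ball separating $\beta$ from the rest of $W$; this removes a $1$-handle. It splits $W$ into $\beta$ and another copy of $W$, and splits $\gamma(K)$ into an unknot $U\subseteq\partial\beta$ and a copy of $K$, both with the Seifert framing.

Since $U\cup\mu$ is a Hopf link in $\partial\beta$, the union of $\beta$ and the round handle is a $0$-framed $2$-handle attached along $\lambda$, with framed belt circle $U$. The copy of $K$ is a $0$-framed parallel of $\lambda$. It therefore bounds a disc in $\partial X$, parallel to the core, which meets the belt circle once and induces the Seifert framing. So it is $\kappa$.
\end{proof}

An orientation of $\gamma(K)$ orients $\kappa$ and $b$, and the sign with which $\kappa$ links $b$ depends only on the convention in Remark~\ref{rem:mirror}. Hence the pair $(X,b)$ determines the pair $(R_W(K),\gamma(K))$.

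\section{Proofs}

Let $K\subseteq S^3$ and $X=X_0(K)$. Let $F$ be the generator of $H_2(X)$ with $F\cdot C=1$, and note that $F\cdot F=0$. Take four copies $M_0,\dots,M_3$ of $X$, with corresponding $C_i$, $b_i$, $\kappa_i$ and $F_i$, and put
\[
M=M_0\bs M_1\bs M_2\bs M_3.
\]
Connected sums of knots in different summands of $\partial M$ are taken across the connected sum spheres.

\begin{proposition}\label{prop:cover}
Suppose that $\gamma(K)$ bounds a disc in $R(K)$ with framing $f$. Then $f$ is even, and the following hold.
\begin{enumerate}
\item The knot $b_1$ bounds a disc $D_1\subseteq M$ with framing $f$, such that
\[
[D_1]=[C_1]-\tfrac f2F_1+a_0F_0+a_2F_2\in H_2(M,b_1),\qquad a_0+a_2=\pm1.
\]
\item If $f=0$, then $b_2\cs J$ bounds a disc in $M$ with framing $0$. Here $J$ is a local knot which is a connected sum of two copies of $K$, possibly with reversed string orientations.
\end{enumerate}
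\end{proposition}

\begin{proof}
By Lemma~\ref{lem:model}, the $4$-fold cyclic cover $\widetilde R$ of $R(K)$ consists of the $M_i$, for $i\in\Z/4$, together with $1$-handles $h_i$ running from $\kappa_{i-1}$ to $b_i$. The lifts of $\gamma(K)$ are the framed knots $\gamma_i=\kappa_{i-1}\cs b_i$. The given disc lifts to pairwise disjoint discs $D_i$ with $\partial D_i=\gamma_i$, each with framing $f$.

Push the meridian disc of $\kappa_{i-1}$ slightly into $M_{i-1}$ and join it to $C_i$ over $h_i$. This gives a disc $C_i'$ with boundary $\gamma_i$ and framing $0$. The number $C_i'\cdot F_j$ is $1$ if $i=j$ and is $0$ otherwise. Also $C_1'\cdot C_2'=\pm1$, because $\kappa_1$ is a meridian of $b_1$, while $C_1'\cdot C_3'=0$. The $F_i$ form a basis of $H_2(\widetilde R)$, so by the covering symmetry there are integers $p_j$ such that
\[
[D_i]=[C_i']+\sum_{j\in\Z/4}p_jF_{i+j}\qquad\text{for all }i.
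\]
Disjointness gives
\begin{equation}\label{eq:disjoint}
0=D_1\cdot D_2=\pm1+p_1+p_{-1},\qquad 0=D_1\cdot D_3=2p_2.
\end{equation}
If we attach a $0$-framed $2$-handle along $\gamma_1$, then $C_1'$ and $D_1$ close up to spheres of squares $0$ and $-f$. Thus $-f=2p_0$.

We have $\widetilde R=M\cup h_0$, and the link $\gamma_1\sqcup\gamma_2\sqcup\gamma_3$ misses $h_0$. Cancel $h_0$ by attaching a $2$-handle away from this link. We may then regard $D_1,D_2,D_3$ as disjoint discs in $M$.

Next we simplify the link by two isotopies. First, shrink $\kappa_0$ across its meridian disc. This takes $\gamma_1$ to $b_1$ and $[C_1']$ to $[C_1]$, so (1) follows from \eqref{eq:disjoint} with $a_0=p_{-1}$ and $a_2=p_1$. Second, $\gamma_3$ consists of $b_3$ with a finger which runs over $h_3$ and clasps $b_2$. Retracting this finger pulls a finger of $b_2$ over $h_3$, which now clasps $b_3$. The framed link has become
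\[
b_1\ \sqcup\ (\kappa_1\cs b_2\cs\kappa_3)\ \sqcup\ b_3.
\]

Now suppose that $f=0$, and let $M'\subseteq M$ be the exterior of $D_1\sqcup D_3$. Then $\partial M'$ is obtained from $\partial M$ by $0$-framed surgery on $b_1$ and $b_3$. Such a surgery on the belt circle $b\subseteq\partial X$ restores $S^3$ with its original orientation, and turns $\kappa$ back into a Seifert framed parallel copy of $K$. Therefore
\[
\partial M'=\partial M_0\cs S^3\cs\partial M_2\cs S^3,
\]
and the boundary of $D_2\subseteq M'$ is the framed connected sum of $b_2$ with a copy of $K$ in each $S^3$ summand. Isotope this knot in $\partial M'$ to $b_2\cs J$, lying entirely in the punctured $\partial M_2$ summand, and extend the isotopy over $M'$. That summand also lies in $\partial M$, so $D_2$ becomes a properly embedded disc in $M$, as required for (2).
\end{proof}

We obstruct these discs with Heegaard Floer homology over $\Z/2$. Let $Z$ be a simply connected $4$-manifold with nonempty connected boundary. Call $k=c_1(\mathfrak s)\in H^2(Z)$ a \emph{basic class} if the cobordism map
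\[
\widehat F_{Z\sm \mathring B^4,\,\mathfrak s}\colon\HF(S^3)\longrightarrow\HF(\partial Z)
\]
is nonzero. We need the following known properties.
\begin{enumerate}[(a)]
\item There are only finitely many basic classes~\cite[Section~3]{OS06}.
\item If $e$ is the exceptional class, then a class $k$ on $Z\cs\CPbar$ is basic exactly when $k(e)=\pm1$ and its $H^2(Z)$ component is basic. This is the blow-up formula~\cite[Section~3]{OS06}.
\item If $Z$ and $Z'$ are obtained from $B^4$ by attaching $2$-handles, and have basic classes $k$ and $k'$, then $k+k'$ is basic for $Z\bs Z'$. Indeed, taking the connected sum of Heegaard triples at their basepoints shows that the map for $Z\bs Z'$ is the tensor product of the two maps, under the K\"unneth isomorphism of~\cite[Proposition~6.1]{OS04}.
\item Let $g$ generate $H_2(X_n(K))$, and let $k(g)\equiv n \pmod 2$. Then $k$ is basic if $|k(g)|+n<2\nu(K)$, and is not basic if $|k(g)|+n>2\nu(K)$. When equality holds, $k$ is basic exactly when $n\leq0$ and Hom's invariant $\varepsilon(K)$ vanishes~\cite[Proposition~4.2]{HMP}.
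\end{enumerate}
We also use the composition law~\cite[Section~3]{OS06}: if a spin$^c$ cobordism is cut along a rational homology sphere, its map is the composite of the maps of the two pieces. Finally, recall that $\tau$ is additive, is insensitive to string orientation, and satisfies $\tau(-K)=-\tau(K)$ and $\tau(K)\leq\nu(K)\leq\tau(K)+1$~\cite{OS03,OS11}. The unknot $U$ has $\nu=\varepsilon=0$.

The next lemma is standard. The proof of its second part is the argument of Fintushel and Stern for Seiberg--Witten basic classes~\cite{FS}.

\begin{lemma}\label{lem:spheres}
Let $k$ be a basic class of $Z$, and let $\Sigma\subseteq Z$ be a sphere of square $n$.
\begin{enumerate}
\item If $n\neq0$, then $|k(\Sigma)|+n\leq0$.
\item If $\Sigma\cdot G\neq0$ for some $G\in H_2(Z)$, then $n<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n\neq0$, a tubular neighbourhood of $\Sigma$ is a copy of $X_n(U)$, whose boundary is a rational homology sphere. By the composition law, $k$ restricts to a basic class on it. So (1) follows from (d).

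For (2) it remains to exclude $n=0$. In that case, tubing parallel copies of $\Sigma$ to the exceptional sphere represents $e_j=e+j[\Sigma]$ by a sphere of square $-1$ in $Z\cs\CPbar$, for every $j\geq0$. By (b), this manifold has a basic class $k'$. Applying (b) to the sphere $e_j$ shows that $k'(e_j)=\pm1$ and that $k'+2k'(e_j)\mathrm{PD}(e_j)$ is also basic. These classes take unbounded values on $G$, contradicting (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:mirror} and the inequality $\tau\leq\nu$, it is enough to show that $\nu(K)\leq1$. Suppose instead that $\nu(K)\geq2$. Take $D_1$ as in Proposition~\ref{prop:cover}(1), and put $c=-f/2$.

Let $Z$ be obtained from $M$ by attaching a $(-1)$-framed $2$-handle along $b_1$. Its core together with $C_1$ gives a class $e$ with $e\cdot e=-1$ and $e\cdot F_1=1$. Blowing down the $(-1)$-framed meridian shows that
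\[
Z\cong\bigl(X_0(K)\bs X_1(K)\bs X_0(K)\bs X_0(K)\bigr)\cs\CPbar,
\]
where $e$ is the exceptional class and $g=F_1+e$ generates $H_2(X_1(K))$. The same core together with $D_1$ gives a sphere $\Sigma$ with
\[
[\Sigma]=(1-c)e+cg+a_0F_0+a_2F_2,\qquad \Sigma\cdot\Sigma=2c-1\neq0.
\]

Since $\nu(K)\geq2$, properties (b), (c) and (d) show that a class $k$ with
\[
k(e)=\pm1,\qquad k(g)=\pm1,\qquad k(F_0)=\pm2,\qquad k(F_2)=\pm2,\qquad k(F_3)=0
\]
is basic, for every choice of the four signs. Choose them so that every term of $k(\Sigma)$ is nonnegative. As $a_0+a_2=\pm1$, we obtain
\[
k(\Sigma)=|1-c|+|c|+2|a_0|+2|a_2|\geq(1-2c)+2.
\]
Hence $k(\Sigma)+\Sigma\cdot\Sigma\geq2$, which contradicts Lemma~\ref{lem:spheres}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In each case $|\tau|\geq2$. Indeed, $|\tau|$ is the genus for torus knots, and half the absolute value of the signature for alternating knots~\cite{OS03}. It is the slice genus for quasipositive knots~\cite{Pla}. In (4), one can take $J$ to be the positive untwisted Whitehead double of the right-handed trefoil, which has $\tau=1$~\cite{Hed} and is topologically slice~\cite{FQ}.
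\end{proof}

When $\nu(K)=1$, the trace $X_1(K)$ has no basic class. So for Theorem~\ref{thm:framed} we attach the handle with framing $-2$ instead.

\begin{lemma}\label{lem:nucleus}
Suppose that $\tau(K)=\nu(K)=1$. Let $P$ be obtained from $X_0(K)$ by attaching a $(-2)$-framed $2$-handle along $b$. Then $P$ has a basic class.
\end{lemma}

\begin{proof}
Attach the two handles in the opposite order, so that $P=X_{-2}(U)\cup_Y V$. Here $Y=S^3_{-2}(U)$, and $V$ is the cobordism given by the $0$-framed handle along $K$. By a slam dunk, surgeries on $K\subseteq Y$ with framings $0$ and $1$ give $S^3_{1/2}(K)$ and $S^3_{3/2}(K)$. We therefore have an exact triangle~\cite[Section~9]{OS04}
\[
\cdots\longrightarrow\HF(Y)\xrightarrow{\ \widehat F_V\ }\HF(S^3_{1/2}(K))\longrightarrow\HF(S^3_{3/2}(K))\longrightarrow\cdots,
\]
where $\widehat F_V$ is the sum of the maps for all spin$^c$ structures on $V$.

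If $\nu(K)\geq\nu(-K)$, then \cite[Proposition~9.6]{OS11} gives
\[
\dim\HF(S^3_{p/q}(K))=p+2\max\bigl\{0,(2\nu(K)-1)q-p\bigr\}+qr
\]
for coprime $p,q>0$, where $r$ depends only on $K$. This applies here, since $\nu(-K)\leq1-\tau(K)=0$. Both $\HF(S^3_{1/2}(K))$ and $\HF(S^3_{3/2}(K))$ thus have dimension $3+2r$. If $\widehat F_V$ were zero, these dimensions would differ by $\dim\HF(Y)=2$. So $\widehat F_{V,\mathfrak s}\neq0$ for some $\mathfrak s$.

By (d), the classes on $X_{-2}(U)$ taking the values $0$ and $2$ on a generator are basic. They induce the two different spin$^c$ structures on $Y$, so the map for one of them is onto $\HF(Y,\mathfrak s|_Y)\cong\Z/2$. The composition law now gives a basic class of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framed}]
By Remark~\ref{rem:mirror} we may assume that $\tau(K)>0$. Then $\tau(K)=\nu(K)=1$ by Theorem~\ref{thm:main}. The zero class of $X=X_0(K)$ is basic by (d). So by (c) and Lemma~\ref{lem:nucleus}, the manifold $Z=P\bs X\bs X\bs X$ has a basic class. Since $f$ is even, there are two cases to exclude.

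\textbf{Case 1: $f\leq-2$.} Attaching a $(-2)$-framed $2$-handle to $M$ along $b_1$ gives $Z$. Its core and the disc $D_1$ from Proposition~\ref{prop:cover}(1) form a sphere $\Sigma$ with $\Sigma\cdot\Sigma=-2-f\geq0$ and $\Sigma\cdot F_1=1$. This contradicts Lemma~\ref{lem:spheres}(2).

\textbf{Case 2: $f=0$.} Let $J$ be as in Proposition~\ref{prop:cover}(2). Then $\nu(J)\geq\tau(J)=2$, so the zero class of $X_2(J)$ is basic by (d). Hence $Z\bs X_2(J)$ has a basic class.

This manifold is obtained from $M$ by attaching $2$-handles along the split link $b_2\sqcup J$, with framings $-2$ and $2$. Let $\Sigma$ be the union of the disc bounded by $b_2\cs J$, the standard pair of pants from $b_2\cs J$ to $b_2\sqcup J$ in a collar of $\partial M$, and the two cores. The disc has framing $0$, so $\Sigma$ is a sphere of square $-2+2=0$. The class $F_2$ is represented by a capped Seifert surface in $\partial M$ which meets $b_2$ once and misses $J$, so $\Sigma\cdot F_2=\pm1$. This again contradicts Lemma~\ref{lem:spheres}(2).
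\end{proof}

The last proof is a direct construction. The homology sphere $\partial W$ is a union of two knot exteriors, of the kind studied by Gordon~\cite{Gor}.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Now let $X=X_0(J)$, with belt circle $b$ oriented as part of $\gamma(J)$. Tie a local knot into $b$ to form $b'=b\cs(-J)$. In the Kirby diagram of $X$, the knot $b'$ and a close $0$-framed parallel of the attaching circle form a Hopf link with $-J$ and $J$ tied into its components. Slide $b'$ over the $2$-handle, using the oriented band which resolves one crossing of this Hopf link. The resulting curve has knot type $J\cs(-J)$ in $S^3$, so it bounds a disc in $B^4\subseteq X$. Thus $b'$ bounds a disc $\Delta\subseteq X$.

Let $W$ be the exterior of $\Delta$. Then $X$ is obtained from $W$ by attaching a $2$-handle with cocore $\Delta$, along some knot $K\subseteq\partial W$. Since $b'$ generates $H_1(\partial X)$, intersection with $\Delta$ gives an isomorphism $H_2(X)\to H_2(X,W)\cong\Z$. Therefore $W$ is an integer homology ball. The handle is $0$-framed because the intersection form of $X$ vanishes, so $0$-surgery on $K$ is $\partial X=S^3_0(J)$.

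By Lemma~\ref{lem:model}, the pairs $(R_W(K),\gamma(K))$ and $(R(J),\gamma(J))$ are built in the same way from $(X,b')$ and $(X,b)$ respectively. Consequently
\[
(R_W(K),\gamma(K))\cong\bigl(R(J),\ \gamma(J)\cs(-J)\bigr).
\]
The knot on the right is a copy of $J\cs(-J)$ in $\partial B^4$, away from the round handle. It bounds a disc in $B^4\subseteq R(J)$, so $K$ is smoothly RH-slice in $W$.

Finally, $K$ and $J$ have the same $0$-surgery, and hence the same Alexander polynomial. For a trefoil this is $t-1+t^{-1}$, which fails the Fox--Milnor condition.
\end{proof}

Our results fall short of showing that every smoothly RH-slice knot in $S^3$ has $\tau=0$, and they do not decide the case of the trefoils when the framing is unrestricted. Nor does the obstruction of \cite[Proposition~3.1]{LMR} decide it: up to orientation, $\Sigma(2,3,13)$ is a $\pm1/2$ surgery on either trefoil, and it bounds a contractible manifold~\cite{AK}. Up to mirroring, what remains is the following.

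\begin{question}
Is there a knot $K\subseteq S^3$ with $\tau(K)=\nu(K)=1$ such that $\gamma(K)$ bounds a smooth disc in $R(K)$ with even framing $f\geq2$?
\end{question}

\end{document}
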